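\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm,a4paper]{geometry}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{definition}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\lsm}{\lesssim}
\newcommand{\pd}{\partial}

\begin{document}

\title[Dispersion with a distributional potential]{Dispersion for the Schr\"odinger equation with a distributional potential: the sharp regularity threshold}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the equation
\[
i\pd_tu+\Delta u+\eta u=0
\]
on $\R^d$, where $\eta$ is an arbitrary real, time-independent distribution in the H\"older--Besov space $C^{-a}$. No decay is assumed. For $0<p\le\frac4d$, put $a_*=\frac12$ if $d=1$, and $a_*=\min\{\frac13,\frac2{d+1},2-\frac{dp}2\}$ if $d\ge2$. We prove the following.

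1) If $a<a_*$, then $L^2$ solutions belong to $L^{p+2}_{t,x}$ locally in time, with no loss of derivatives. The equation with nonlinearity $\pm|u|^pu$ is well-posed in $L^2$, globally if $p<\frac4d$.

2) If $a>a_*$, then for some $\eta$ the linear estimate fails, and the nonlinear solution map is not differentiable at the origin of $L^2$.

3) All scale-invariant Strichartz estimates hold for $a<\frac12$ when $d=1$. When $d\ge2$, they all fail for one potential that belongs to $C^{-a}$ for every $a>0$.

The estimates rest on local smoothing along moving lines and on bilinear restriction theory. The main counterexample is a static potential that refocuses a wave packet many times.
\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the linear Schr\"odinger equation
\begin{equation}\label{LS}
i\pd_tu+\Delta u+\eta(x)u=0,\qquad u(0)=u_0,
\end{equation}
on $\R^d$, and its nonlinear counterpart
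\begin{equation}\label{NLS}
i\pd_tu+\Delta u+\eta(x)u=\lambda|u|^pu,\qquad u(0)=u_0,
\end{equation}
where $\lambda\in\R\setminus\{0\}$. The real potential $\eta$ models a disordered medium, so we want to assume neither regularity nor decay.

For $\eta\in L^r+L^\infty$, Bai, Lian and Wu \cite{BLW1,BLW2} found the highest Sobolev regularity that \eqref{LS} propagates. Mauser, Wu and Zhao \cite{MWZ} had earlier treated the cubic equation on the circle. The picture drawn in \cite{BLW1} for \eqref{NLS} is that the potential fixes the upper end of the range of well-posedness, while the lower end is the same as for $\eta=0$. In particular, the $L^2$ theory of Tsutsumi \cite{Tsu} survives. The reason is that these potentials do not disturb the Strichartz estimates. This raises a basic question: how rough can the potential be before it destroys dispersion?

For distributions that do not decay, the available estimates lose derivatives. Debussche and Mouzard \cite{DM} considered arbitrary potentials in $C^{-a}$ on the circle and obtained an $L^6$ estimate with a loss of $\frac a6+$ derivatives. For white noise, see Mouzard and Zachhuber \cite{MZ1,MZ2}. These proofs compare the flow with the free one on short, frequency-dependent time intervals, following \cite{BC,Tat,BGT}. This method loses derivatives for every $a>0$.

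Estimates without loss are known for distributions that decay. Ionescu and Schlag \cite{IS} proved resolvent bounds for a large class of such perturbations. Erdo\u gan, Goldberg and Green \cite{EGG} proved Strichartz estimates for compactly supported measures of large dimension. Hadama \cite{Had} proved them on the line for potentials that are small in $L^2_t\dot H^{-1/2}_x$. In the other direction, Strichartz estimates can fail for potentials that are too singular for the scaling \cite{DPV,Duy}, and they can fail over long times when the decay is slow \cite{GVV}.

We answer the question in the scale $C^{-a}=B^{-a}_{\infty,\infty}$, in every dimension and for every power $p\le\frac4d$, apart from the endpoint value of $a$. The threshold lies far from the value $a=2$ suggested by scaling.

\subsection{Main results}
Let $0<a<1$ and let $\eta\in C^{-a}(\R^d)$ be real. The operator $H=-\Delta-\eta$ is self-adjoint with form domain $H^1$; see Lemma \ref{form}. We write $S(t)=S_\eta(t)=e^{-itH}$. For $0<p\le\frac4d$ define
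\[
a_*(d,p)=\begin{cases}\frac12,&d=1,\\[2pt]
\min\big\{\frac13,\ \frac2{d+1},\ 2-\frac{dp}2\big\},&d\ge2.\end{cases}
\]

\begin{thm}\label{T1}
Let $d\ge1$ and $0<p\le\frac4d$.

(1) If $0<a<a_*(d,p)$ and $\eta\in C^{-a}(\R^d)$ is real, then
\begin{equation}\label{main}
\|S(t)f\|_{L^{p+2}([0,1]\times\R^d)}\le C\|f\|_{L^2},
\end{equation}
where $C$ depends only on $d,p,a$ and $\|\eta\|_{C^{-a}}$.

(2) There is a real $\eta\in C^\infty(\R^d)$, belonging to $C^{-a}$ for every $a>a_*(d,p)$, for which \eqref{main} is false for every $C$.
\end{thm}

A pair $(q,r)\in[2,\infty]^2$ is \emph{admissible} if $\frac2q+\frac dr=\frac d2$ and $(q,r,d)\ne(2,\infty,2)$. For bounded potentials, the estimates
\begin{equation}\label{str}
\|S(t)f\|_{L^q_tL^r_x([0,1]\times\R^d)}\le C\|f\|_{L^2}
\end{equation}
hold for all admissible pairs. Beyond bounded potentials, dimension one differs from all others.

\begin{thm}\label{T2}
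(1) Let $d=1$ and $0<a<\frac12$. Then \eqref{str} holds for every real $\eta\in C^{-a}(\R)$ and every admissible pair.

(2) There is a real $\eta\in C^\infty(\R^d)$ for which \eqref{str} fails for every admissible pair with $r>2$. It belongs to $C^{-a}$ for all $a>\frac12$ if $d=1$, and for all $a>0$ if $d\ge2$.
\end{thm}

\begin{remark}
\begin{enumerate}
\item For the cubic equation on the line, $a_*=\frac12$. For $p=1$ in dimensions two and three, $a_*=\frac13$. For the cubic equation in the plane, $a_*=0$.
\item The counterexamples do not depend on time, and they are form bounded with relative bound zero. They are smooth, but their derivatives are not bounded.
\item We do not decide the case $a=a_*>0$.
\end{enumerate}
\end{remark}

\subsection{The nonlinear equation}
The same number $a_*$ governs \eqref{NLS}.

\begin{definition}
A \emph{mild solution} of \eqref{NLS} on $[0,T]$ is a function $u\in C_tL^2_x\cap L^{p+2}_{t,x}$ with
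\[
u(t)=S(t)u_0-i\lambda\int_0^tS(t-s)(|u|^pu)(s)\,ds.
\]
A \emph{finite-energy solution} is a weakly continuous distributional solution in $L^\infty_tH^1_x$ that conserves $\|u\|_{L^2}$ and satisfies $E(u(t))\le E(u_0)$. Here
\[
E(u)=\langle Hu,u\rangle+\tfrac{2\lambda}{p+2}\|u\|_{L^{p+2}}^{p+2}.
\]
\end{definition}

For $H^1$ data of small mass, finite-energy solutions exist by the usual compactness argument; compare \cite{Caz}. We do not need their uniqueness.

\begin{thm}\label{T3}
Let $d\ge1$, $0<p\le\frac4d$ and $\lambda\neq0$.

(1) Let $0<a<a_*(d,p)$ and let $\eta\in C^{-a}$ be real. For each $u_0\in L^2$, \eqref{NLS} has a unique local mild solution. It conserves mass, depends on $u_0$ in a locally Lipschitz way, and is global if $p<\frac4d$. For small data,
\[
\sup_{0\le t\le1}\|u(t)-S(t)u_0\|_{L^2}\lsm\|u_0\|_{L^2}^{p+1}.
\]

(2) The potential in Theorem \ref{T1}(2) can be chosen with the following property. There are $c>0$ and nonzero $u_{0,n}\in C_c^\infty$ with $\|u_{0,n}\|_{L^2}\to0$ such that, for large $n$, every finite-energy solution $u_n$ with data $u_{0,n}$ satisfies
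\begin{equation}\label{ill}
\|u_n(\tfrac1n)-S(\tfrac1n)u_{0,n}\|_{L^2}\ge c\|u_{0,n}\|_{L^2}.
\end{equation}
\end{thm}

In case (2) the linear flow is the directional derivative of the solution map at $0$ along every $H^1$ direction. By \eqref{ill}, the solution map is therefore not Fr\'echet differentiable at $0$ in $L^2$, on any time interval. We do not claim that it is discontinuous.

\subsection{The main difficulty and our method}
The part of $\eta$ at frequency $K$ has size $K^a$. It is a small perturbation only for a time $K^{-a}$, and over unit time it can change the solution completely. Our estimates show that the scattered part of the solution, though large in $L^2$, is spread out in space.

For $d=1$ we use conservation of energy. A wave of energy $m^2$ cannot overtake a point that moves at speed $2m$, and this gives a flux bound for its reflected part.

For $d\ge2$ we prove a local smoothing estimate for the perturbed flow along every moving line. Its proof is a recursion over frequencies, which closes when $a<\frac13$. It bounds the mass of the scattered wave in each box of phase space. A localized form of Tao's bilinear theorem \cite{Tao} turns this into a gain in $L^{p+2}$. The gain pays for the number of short time intervals when $a<a_*$.

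Each of the four exponents in $a_*$ has its own counterexample. The exponent $\frac12$ comes from an inflection point of a band function. The exponent $\frac2{d+1}$ comes from a standing wave in a Knapp tube; this example is in the spirit of von Neumann and Wigner \cite{vNW} and of Ionescu and Jerison \cite{IJ}. The exponent $\frac13$ comes from binding a narrow packet to a wide standing wave.

The exponent $2-\frac{dp}2$ is the hardest. A fast packet sees a static potential as a time-dependent one, and such a potential can refocus it in the transverse directions. The spreading along the direction of motion is not affected. To reverse it, we first widen the packet by a chain of resonant gratings, and then pass it through a grating that produces negative dispersion. These ideas are borrowed from optics, namely from coupled-wave theory \cite{Kog} and from pulse compression \cite{Tre}.

\subsection{Organization of the paper}
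Section 2 collects notation and basic lemmas. Sections 3 and 4 prove the linear estimates for $d=1$ and $d\ge2$. Section 5 builds the four examples. Section 6 proves Theorem \ref{T3} and the negative parts of Theorems \ref{T1} and \ref{T2}.

\section{Preliminary}

\subsection{Notations}
We write $D=-i\nabla$ and $\|\cdot\|_r=\|\cdot\|_{L^r(\R^d)}$. Fix a real even function $\varphi\in C_c^\infty$ that equals $1$ for $|\xi|\le1$ and $0$ for $|\xi|\ge2$. Put $P_{\le K}=\varphi(D/K)$. For dyadic $K\ge2$ put $P_K=P_{\le K}-P_{\le K/2}$, and let $P_1=P_{\le1}$. We write $\eta_K=P_K\eta$ and $\tilde P_K=P_{K/4}+\dots+P_{4K}$. For $a>0$ and $m,\rho>0$, set
\begin{gather*}
\|\eta\|_{C^{-a}}=\sup_{K\ge1}K^{-a}\|P_{\le K}\eta\|_\infty,\qquad
\|g\|_{H^s_m}=\|\langle D/m\rangle^sg\|_2,\\
\omega_\rho(x)=(1+|x|^2/\rho^2)^{-d}.
\end{gather*}

We often use Galilean transformations. If $u$ solves \eqref{LS} with potential $\eta(t,x)$, then
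\[
e^{-i\xi_0\cdot x-it|\xi_0|^2}u(t,x+x_0+2t\xi_0)
\]
solves it with potential $\eta(t,x+x_0+2t\xi_0)$.

\subsection{Basic lemmas}

\begin{lem}\label{form}
Let $0<a<1$, $m\ge1$ and $\eta\in C^{-a}$. Then
\begin{equation}\label{mult}
\|\eta g\|_{H^{-1}_m}\lsm m^a\|\eta\|_{C^{-a}}\|g\|_{H^1_m}.
\end{equation}
If $\eta$ is real, then $H$ is self-adjoint with form domain $H^1$, and $S_{P_{\le M}\eta}(t)\to S_\eta(t)$ strongly as $M\to\infty$.
\end{lem}

\begin{proof}
Write $\eta=P_{\le m}\eta+\operatorname{div}\Gamma_m$. Summing over dyadic frequencies gives $\|\Gamma_m\|_\infty\lsm m^{a-1}\|\eta\|_{C^{-a}}$. Now \eqref{mult} follows from
\[
g\operatorname{div}\Gamma_m=\operatorname{div}(\Gamma_mg)-\Gamma_m\cdot\nabla g.
\]
Taking $m$ large shows that $\eta$ has relative form bound zero. Also $P_{\le M}\eta\to\eta$ as operators from $H^1$ to $H^{-1}$. Hence the resolvents converge, and so do the groups.
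\end{proof}

By Fatou's lemma, it suffices to prove \eqref{main} and \eqref{str} when $\hat\eta$ has compact support, with constants that depend on $\eta$ only through $\|\eta\|_{C^{-a}}$. We assume compact Fourier support in Sections 3 and 4.

\begin{lem}[Tao \cite{Tao}]\label{tao}
Let $d\ge2$ and $s>\frac{d+3}{d+1}$. Let $\hat h$ and $\hat h'$ be supported in two cubes whose sides and mutual distance are comparable to $B$. Then
\[
\|e^{it\Delta}h\,e^{it\Delta}h'\|_{L^s(\R^{1+d})}\lsm B^{d-\frac{d+2}s}\|h\|_2\|h'\|_2.
\]
\end{lem}

The next lemma expresses finite speed of propagation at bounded frequency.

\begin{lem}\label{weight}
Let $\sigma$ range over a bounded subset of $C_c^\infty(\R^d)$. Let $B\ell\ge1$ and $|t|\le\ell/B$. Then
\begin{equation}\label{comm}
e^{it\Delta}\sigma(D/B)g=\sum_{|\beta|,\,k\le2d}\Big(\frac x\ell\Big)^\beta\Big(\frac{tB}\ell\Big)^ke^{it\Delta}\sigma_{\beta,k}(D/B)(\omega_\ell g),
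\end{equation}
where the $\sigma_{\beta,k}$ are uniformly bounded, independent of $t$, and supported in $\operatorname{supp}\sigma$. In particular,
\begin{equation}\label{wb}
\|\omega_\ell e^{it\Delta}\sigma(D/B)g\|_2\lsm\|\omega_\ell g\|_2.
\end{equation}
Moreover, if $K\ge2$ is dyadic, $K\ell\ge1$ and $\rho\le\ell$, then
\begin{equation}\label{ls}
\|\omega_\rho e^{it\Delta}P_Kg\|_{L^2([0,\ell/K]\times\R^d)}\lsm(\rho/K)^{1/2}\|\omega_\ell g\|_2.
\end{equation}
\end{lem}

\begin{proof}
Write $g=\omega_\ell^{-1}(\omega_\ell g)$, and commute the polynomial $\omega_\ell^{-1}$ past the multiplier $e^{-it|\xi|^2}\sigma(\xi/B)$. Each derivative $\ell^{-1}\pd_\xi$ of the multiplier produces a factor $tB/\ell$ or $(B\ell)^{-1}$. This proves \eqref{comm}, and \eqref{wb} follows.

For \eqref{ls}, use \eqref{comm} and the bound $\omega_\rho/\omega_\ell\lsm\omega_\rho+(\rho/\ell)^{2d}$. The second term contributes at most $(\rho/\ell)^{2d}(\ell/K)^{1/2}\le(\rho/K)^{1/2}$. For the first term, split the frequency support into sectors where $|\xi_j|\gtrsim K$. Then apply the local smoothing estimate \cite{KPV}
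\[
\sup_{x_j}\|e^{it\Delta}h\|_{L^2_{t,x'}}\lsm\||D_j|^{-1/2}h\|_2,
\]
where $x'$ denotes the other coordinates, and integrate in $x_j$.
\end{proof}

\section{The proof of Theorems \ref{T1}(1) and \ref{T2}(1) with $d=1$}

Here $0<a<\frac12$, and implicit constants depend on $a$ and $\|\eta\|_{C^{-a}}$. Fix $\psi\in C_c^\infty([-6,6])$ with $0\le\psi\le1$ and $\psi=1$ on $[-5,5]$. Let $m_0$ be large. For integers $m\ge m_0$ put
\[
\Pi_m^\pm=\psi(D\mp m),\qquad\mathcal R_m=1-\Pi_m^+-\Pi_m^-.
\]
Let $\mathcal H_m$ be the spectral subspace of $H$ for the interval $[m^2,(m+1)^2)$. We need two lemmas.

\begin{lem}\label{loc}
For $v\in\mathcal H_m$,
\[
\|\mathcal R_mv\|_{H^1_m}+\|\widehat{\mathcal R_mv}\|_1\lsm m^{a-1}\|v\|_2.
\]
\end{lem}

\begin{lem}\label{flux}
For $v\in\mathcal H_m$ and $x_0\in\R$,
\[
\int_0^1\!\!\int\omega_1(x-x_0\mp2mt)\,|\Pi_m^\mp S(t)v|^2\,dx\,dt\lsm m^{-1}\|v\|_2^2.
\]
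\end{lem}

\begin{proof}[\bf Proof of the theorems, assuming the lemmas]
Write $f=f_{\rm low}+\sum_mf_m$ with $f_m\in\mathcal H_m$. By density we may assume that the sum is finite. The function $S(t)f_{\rm low}$ is bounded in $H^1$, hence in $L^\infty$, by $C\|f\|_2$. Put $v_m=S(t)f_m$ and $v_m^\pm=\Pi_m^\pm v_m$. Since $a<\frac12$, Lemma \ref{loc} gives
\[
\sum_m\|\mathcal R_mv_m\|_\infty\lsm\sum_mm^{a-1}\|f_m\|_2\lsm\|f\|_2.
\]

Next we consider $v_m^+$; the other sign is symmetric. Let $\eta^{(m)}=\tilde\psi(D-2m)\eta$, where $\tilde\psi\in C_c^\infty$ equals $1$ on $[-12,12]$. By the frequency supports,
\begin{align*}
(i\pd_t+\pd_x^2)v_m^+&=-F_m^+-\Pi_m^+(\eta^{(m)}v_m^-),\\
F_m^+&=\Pi_m^+\big((P_{\le12}\eta)v_m^++\eta\mathcal R_mv_m\big).
\end{align*}
By \eqref{mult} and Lemma \ref{loc}, $\|F_m^+\|_2\lsm(1+m^{2a-1})\|f_m\|_2\lsm\|f_m\|_2$. The functions $F_m^+$ are almost orthogonal, and so are the $v_m^+(0)$. Hence
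\[
u^+=e^{it\pd_x^2}\sum_mv_m^+(0)+i\int_0^te^{i(t-s)\pd_x^2}\sum_mF_m^+\,ds
\]
satisfies all the free Strichartz estimates on $[0,1]$, with bound $C\|f\|_2$.

The remaining part of $v_m^+$ is
\[
y_m=i\int_0^te^{i(t-s)\pd_x^2}\Pi_m^+(\eta^{(m)}v_m^-)\,ds.
\]
For $|t|\le1$, the kernel of $e^{it\pd_x^2}\Pi_m^+$ is $O(\omega_1(x-2mt))$. Also
\[
\int_0^1\omega_1(z+2ms)\,ds\lsm m^{-1}\omega_m(z).
\]
The Cauchy--Schwarz inequality and Lemma \ref{flux} therefore give
\[
|y_m(t,x)|\lsm m^{-1/2}\|f_m\|_2\Big(m^{-1}\int\omega_m(z-x)|\eta^{(m)}(z)|^2dz\Big)^{1/2}.
\]
For $m\sim M$, the numbers $\eta^{(m)}(z)$ are Fourier coefficients of the $\pi$-periodization of $\check{\tilde\psi}(\cdot)\,(P_{\le CM}\eta)(z-\cdot)$. This periodization is $O(M^a)$, so Bessel's inequality gives $\sum_{m\sim M}|\eta^{(m)}(z)|^2\lsm M^{2a}$. Consequently
\[
\sum_{m\sim M}|y_m(t,x)|\lsm M^{a-1/2}\|f\|_2,
\]
which is summable over dyadic $M$.

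Define $u^-$ like $u^+$. We have shown that $S(t)f-u^+-u^-$ is bounded in $L^\infty_{t,x}$ by $C\|f\|_2$. It is also bounded in $L^\infty_tL^2_x$, because each of the three terms is. Interpolation proves \eqref{str}. The pairs $(6,6)$ and $(\infty,2)$ give \eqref{main}.
\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{loc}]
For large $m_0$, \eqref{mult} gives $\|v\|_{H^1_m}\lsm\|v\|_2$ on $\mathcal H_m$. On the support of the symbol of $\mathcal R_m$ we have $|\xi^2-m^2|\ge5m$. Moreover,
\[
\mathcal R_mv=(D^2-m^2)^{-1}\mathcal R_m(\eta v)+(D^2-m^2)^{-1}\mathcal R_m(H-m^2)v.
\]
On that support, the function $\langle\xi/m\rangle^2/|\xi^2-m^2|$ is $O(m^{-1})$. The function $\langle\xi/m\rangle/|\xi^2-m^2|$ has $L^2$ norm $O(m^{-1})$ there. By \eqref{mult}, the first term is thus $O(m^{a-1}\|v\|_2)$ in both norms of the lemma.

Let $X<\infty$ be the norm of $\mathcal R_m$ from $\mathcal H_m$ into either of the two spaces. The operator $H-m^2$ preserves $\mathcal H_m$ and has norm at most $3m$ there. Hence $X\le Cm^{a-1}+\frac35X$.
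\end{proof}

\begin{proof}[\bf Proof of Lemma \ref{flux}]
Take the upper signs and $\|v\|_2=1$, and write $v$ for $S(t)v$. Let $\omega=\omega_1(x-x_0-2mt)$. Define the Hermitian form
\[
b(g,h)=\tfrac12\int\omega\big(\bar h\,(D-m)g+g\,\overline{(D-m)h}\big)=\int\omega\,\bar h\,(D-m)g+O(\|g\|_2\|h\|_2).
\]
Since $\eta$ is real, the continuity equation gives
\[
\frac d{dt}\int\arctan(x-x_0-2mt)|v|^2dx=2b(v,v).
\]
Write $v=v^++v^-+r$ with $v^\pm=\Pi_m^\pm v$, and put $Y=\|\omega^{1/2}v^-\|_2$. We have $\|(D\mp m)v^\pm\|_2\lsm1$. Thus all terms of $b(v,v)$ that contain $v^+$ are $O(1)$, and $b(v^-,v^-)=-2mY^2+O(1)$. By Lemma \ref{loc},
\[
|b(v^-,r)|\lsm1+m^aY,\qquad|b(r,r)|\lsm m^{2a-1}.
\]
Since $a<\frac12$, it follows that $b(v,v)\le-mY^2+C$. Integrate over $[0,1]$.
\end{proof}

\section{The proof of Theorem \ref{T1}(1) with $d\ge2$}

Suppose first that $p\le\frac4{d+1}$. Since $a<\frac2{d+1}$, we still have $a<2-\frac{dp}2$ after increasing $p$ to a number slightly above $\frac4{d+1}$. Interpolation with $L^2_{t,x}$ then recovers the original exponent. So we may assume that
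\begin{equation}\label{exps}
q=p+2,\qquad\gamma=2-\frac{dp}2,\qquad0<a<\frac13,\qquad a<\gamma<\frac p2.
\end{equation}
In this section the real potential may depend on time, and $A=\sup_t\|\eta(t)\|_{C^{-a}}$. This class is invariant under Galilean transformations. Implicit constants may depend on $A$. We normalize the solution by $\|u(t)\|_2=1$.

\subsection{Local smoothing for the perturbed flow}
For $0<\tau\le1$ put
\[
\tau_K=\min\{\tau,K^{-a}\},\qquad\ell_K=K\tau_K.
\]

\begin{prop}\label{LSprop}
Let $I$ be an interval of length $\tau$. For dyadic $K\ge2\tau^{-1/2}$ and all $\rho>0$,
\[
\|\omega_\rho P_Ku\|_{L^2(I\times\R^d)}\lsm(\rho\tau/\ell_K)^{1/2}.
\]
\end{prop}

\begin{proof}
Let $X$ be the best constant, taken over all such $K$ and $\rho$. The estimate is trivial for $\rho\ge\ell_K$, so let $\rho\le\ell_K$. Note that $K\ell_K\ge1$. For a dyadic constant $C_0\ge16$ we have $P_K(\eta u)=P_KG$, where
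\[
G=(P_{\le C_0K}\eta)u+G',\qquad G'=\sum_{K'>C_0K}\eta_{K'}\tilde P_{K'}u.
\]
Divide $I$ into $O(\tau/\tau_K)$ intervals $J$ of length at most $\tau_K$. Duhamel's formula and \eqref{ls} give
\begin{align*}
\|\omega_\rho P_Ku\|_{L^2(J\times\R^d)}&\lsm(\rho/K)^{1/2}\Big(1+\int_J\|\omega_{\ell_K}G\|_2\,dt\Big)\\
&\lsm(\rho/K)^{1/2}\big(C_0^a+\tau_K^{1/2}\|\omega_{\ell_K}G'\|_{L^2(J\times\R^d)}\big).
\end{align*}
The first line, with $\eta u$ in place of $G$, shows that $X<\infty$, because $\eta$ is bounded.

Now sum the squares over $J$, and use the definition of $X$ to bound $\omega_{\ell_K}\tilde P_{K'}u$. This gives
\[
X\lsm C_0^a+X\sup_K\sum_{K'>C_0K}\tau_KK'^a(\ell_K/\ell_{K'})^{1/2}.
\]
Both $\tau_KK'^a$ and $\tau_K/\tau_{K'}$ are at most $(K'/K)^a$. So each term of the sum is at most $(K'/K)^{(3a-1)/2}$. Since $a<\frac13$, a large choice of $C_0$ allows us to absorb the sum.
\end{proof}

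\subsection{A refined estimate for free waves}
For $B=2^j\tau^{-1/2}$ with $j\ge0$, define
\[
\mu_B(g)=\sup_{x_0,\xi_0}\big\|\omega_{B\tau}(x-x_0)\,\varphi\big((D-\xi_0)/B\big)g\big\|_2.
\]
This measures the largest part of $g$ in a phase space box of size $B\tau\times B$. The next proposition is a spatially localized version of the arguments in \cite{TVV,BV}.

\begin{prop}\label{refined}
Under \eqref{exps},
\[
\|e^{it\Delta}g\|_{L^q([0,\tau]\times\R^d)}^2\lsm\sum_B\big(B^{-\gamma}\mu_B(g)^p\|g\|_2^2\big)^{2/q}.
\]
In particular, suppose that $\|g\|_2\lsm\alpha$ and that $\mu_B(g)\lsm\alpha(B/L)^{1/2}$ whenever $16B\le L$. Then
\begin{equation}\label{gain}
\|e^{it\Delta}g\|_{L^q([0,\tau]\times\R^d)}\lsm\alpha L^{-\gamma/q}.
\end{equation}
\end{prop}

\begin{proof}
Let $v=e^{it\Delta}g$ and $s=q/2$. By \eqref{exps}, $\frac{d+3}{d+1}<s\le2$ and $d-\frac{d+2}s=-\frac\gamma s$. Let $B_0=\tau^{-1/2}$. Define $k_B$ by $\hat k_{B_0}=\varphi(\cdot/B_0)$, and by $\hat k_B=\varphi(\cdot/B)-\varphi(2\cdot/B)$ for $B>B_0$. Then $\|k_B\|_1\lsm1$ and
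\[
v^2=\sum_B\int k_B(z)\,v(t,x+z)v(t,x-z)\,dz.
\]

Fix $B$. Take a grid of cubes $Q$ of side $cB$, with $c$ small, and a smooth partition of unity $\varphi_Q$ supported in $2Q$. Put $g_Q=\varphi_Q(D)g$ and $v_Q=e^{it\Delta}g_Q$. The $B$-th term involves only pairs $Q\sim Q'$ at distance $O(B)$. If $B>B_0$, these pairs also satisfy $\operatorname{dist}(4Q,4Q')\gtrsim B$.

Fix $z$, and let $F_{QQ'}=v_Q(\cdot+z)v_{Q'}(\cdot-z)$. The spatial Fourier supports of these functions lie in boundedly overlapping cubes. Interpolation between $L^1$ and $L^2$ gives
\[
\Big\|\sum_{Q\sim Q'}F_{QQ'}\Big\|_{L^s}^s\lsm\sum_{Q\sim Q'}\|F_{QQ'}\|_{L^s}^s.
\]

To estimate one term, move the center of $Q$ to the origin by a Galilean transformation. Tile $\R^d$ by cubes $R$ of side $B\tau$ with centers $x_R$, and put
\[
m^\pm_{Q,R}=\|\omega_{B\tau}(\cdot-x_R)\,g_Q(\cdot\pm z)\|_2.
\]
Apply \eqref{comm} with $\ell=B\tau$, centered at $x_R$, and with a cutoff that equals $1$ on $2Q$ and is supported in $4Q$. It shows that on $[0,\tau]\times R$ the function $|v_Q(\cdot+z)|$ is dominated by $O(1)$ free waves. These have frequencies in $4Q$ and $L^2$ norms $O(m^+_{Q,R})$. The same holds for $Q'$. Hence
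\[
\|F_{QQ'}\|_{L^s([0,\tau]\times R)}^s\lsm B^{-\gamma}(m^+_{Q,R}m^-_{Q',R})^s.
\]
Here we used Lemma \ref{tao} if $B>B_0$, and the Bernstein and H\"older inequalities if $B=B_0$.

We have $m^\pm_{Q,R}\lsm\mu_B(g)$ by \eqref{wb}, and $\sum_{Q,R}(m^\pm_{Q,R})^2\lsm\|g\|_2^2$. Since $2s=p+2$, summation over $R$ and $Q\sim Q'$ gives the bound $B^{-\gamma}\mu_B(g)^p\|g\|_2^2$, uniformly in $z$. This proves the first assertion.

For \eqref{gain}, note that $\mu_B(g)\lsm\alpha\min\{1,B/L\}^{1/2}$ for all $B$. Since $0<\gamma<\frac p2$, the sum is dominated by the terms with $B\sim L$.
\end{proof}

\subsection{Summation over time scales}

\begin{proof}[\bf Proof of Theorem \ref{T1}(1)]
For $\tau=2^{-j}$, let $t_\tau$ be the largest multiple of $\tau$ with $t_\tau\le t$. Put
\[
u_\tau(t)=e^{i(t-t_\tau)\Delta}u(t_\tau).
\]
Then $u_1$ is a free wave on $[0,1)$, and $u_\tau\to u$ in $L^\infty_tL^2_x$ as $\tau\to0$. It suffices to sum the $L^q$ norms of $u_\tau-u_{2\tau}$.

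Consider a dyadic interval of length $2\tau$, and translate it to $[-\tau,\tau)$. The difference $u_\tau-u_{2\tau}$ vanishes on the left half. On the right half it equals $e^{it\Delta}g$, where
\[
g=u(0)-e^{i\tau\Delta}u(-\tau)=\sum_Kg_K,\qquad g_K=i\int_{-\tau}^0e^{-is\Delta}(\eta_Ku)(s)\,ds.
\]
Clearly $\|g\|_2\le2$ and $\|g_K\|_2\lsm\tau K^a$. We claim that
\begin{equation}\label{box}
\mu_B(g_K)\lsm\tau K^a(B\tau/\ell_K)^{1/2}\qquad\text{for }K\ge16B.
\end{equation}
By a Galilean transformation we may take $x_0=\xi_0=0$ in the definition of $\mu_B$. Then $P_{\le B}(\eta_Ku)=P_{\le B}(\eta_K\tilde P_Ku)$, and \eqref{wb} gives
\[
\|\omega_{B\tau}P_{\le B}g_K\|_2\lsm K^a\int_{-\tau}^0\|\omega_{B\tau}\tilde P_Ku\|_2\,ds.
\]
Now \eqref{box} follows from Proposition \ref{LSprop}.

Let $K_*=\tau^{-1/a}$. For $K\le K_*$ we have $\ell_K=K\tau$. So \eqref{gain} applies to $g_K$ with $\alpha=\tau K^a$ and $L=K$.

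The remainder $g_*=\sum_{K>K_*}g_K$ satisfies
\[
\|g_*\|_2\le2+\sum_{K\le K_*}\|g_K\|_2\lsm1.
\]
For $16B\le K_*$, \eqref{box} and $a<\frac13$ give
\[
\mu_B(g_*)\lsm\sum_{K>K_*}\tau^{3/2}B^{1/2}K^{(3a-1)/2}\lsm(B/K_*)^{1/2}.
\]
So \eqref{gain} applies to $g_*$ with $\alpha=1$ and $L=K_*$. Altogether,
\[
\|e^{it\Delta}g\|_{L^q([0,\tau]\times\R^d)}\lsm\sum_{K\le K_*}\tau K^{a-\gamma/q}+K_*^{-\gamma/q}\lsm\big(\tau+\tau^{\gamma/(aq)}\big)\log\frac2\tau.
\]
There are at most $\tau^{-1}$ intervals, so
\[
\|u_\tau-u_{2\tau}\|_{L^q([0,1]\times\R^d)}\lsm\big(\tau^{1-1/q}+\tau^{(\gamma/a-1)/q}\big)\log\frac2\tau.
\]
This is summable over dyadic $\tau$ because $a<\gamma$.
\end{proof}

\section{Failure of the estimates above the threshold}

\begin{prop}\label{examples}
Let $0<a<1$, $2\le q<\infty$ and $r>2$. Assume one of the following:
\begin{enumerate}
\item[(i)] $d=1$ and $a>\frac12$;
\item[(ii)] $d\ge2$ and $a>\frac2{d+1}$;
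\item[(iii)] $d\ge2$ and $a>\frac13$;
\item[(iv)] $d\ge2$ and $a>2-dq(\frac12-\frac1r)$.
\end{enumerate}
Then there are bounded real potentials $\eta(x)$ with arbitrarily small $C^{-a}$ norm for which the norm of $S_\eta:L^2\to L^q_tL^r_x([0,1]\times\R^d)$ is arbitrarily large.
\end{prop}

The lower bounds all come from H\"older's inequality. Suppose that, for $t$ in a set of measure $\theta$, the function $u(t)$ has $L^2$ norm $\gtrsim1$ on a set of volume $V$. Then
\begin{equation}\label{conc}
\|u\|_{L^q_tL^r_x}\gtrsim\theta^{1/q}V^{\frac1r-\frac12}.
\end{equation}

\subsection{Oscillating potentials}
We use three elementary lemmas.

\begin{lem}\label{norm}
Let $K\ge1$ and $|F|+|\pd_jF|\le\Lambda$. Let $\Phi$ be real, with $|\pd_j\Phi|\sim K$ and $|\pd_j^2\Phi|\lsm K$ on $\operatorname{supp}F$. Then $\|Fe^{i\Phi}\|_{C^{-a}}\lsm\Lambda K^{-a}$. No regularity in the other variables is required.
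\end{lem}

\begin{proof}
One integration by parts in $x_j$ gives $\|P_{\le M}(Fe^{i\Phi})\|_\infty\lsm\Lambda\min\{1,M/K\}$.
\end{proof}

For a real phase $\Phi$ put
\[
\mathcal L_\Phi=\pd_t+2\nabla\Phi\cdot\nabla+\Delta\Phi,\qquad\mathcal E_\Phi=\pd_t\Phi+|\nabla\Phi|^2.
\]
Then
\begin{equation}\label{wkb}
(i\pd_t+\Delta)(ce^{i\Phi})=e^{i\Phi}(-\mathcal E_\Phi c+i\mathcal L_\Phi c+\Delta c).
\end{equation}

\begin{lem}\label{nonres}
Let $W(t,x)$ be real and bounded. Suppose that on a time interval
\[
(i\pd_t+\Delta+W)U=e+\sum_jb_je^{i\Phi_j},
\]
and put $c_j=b_j/\mathcal E_{\Phi_j}$. Then the exact solution $u$ with the same initial value as $U$ satisfies
\[
\|u-U\|_{L^\infty_tL^2_x}\lsm\|e\|_{L^1_tL^2_x}+\sum_j\Big(\|c_j\|_{L^\infty_tL^2_x}+\big\||\mathcal L_{\Phi_j}c_j|+|\Delta c_j|+|Wc_j|\big\|_{L^1_tL^2_x}\Big).
\]
\end{lem}

\begin{proof}
Compare $u$ with $U+\sum_jc_je^{i\Phi_j}$, using \eqref{wkb} and the unitarity of the flow.
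\end{proof}

\begin{lem}\label{cosine}
Let $\eta=2g\cos(k\cdot x)$ with $g>0$, and put $\delta_j(\xi)=|\xi+jk|^2-|\xi|^2$. Suppose that $|\delta_j|\ge\delta\ge g$ on $\operatorname{supp}\hat f$ for $j=\pm1,\pm2$. Let
\[
\mathsf E(\xi)=|\xi|^2-g^2/\delta_1(\xi)-g^2/\delta_{-1}(\xi).
\]
Then
\[
\|S_\eta(t)f-e^{-it\mathsf E(D)}f\|_2\lsm\big(g/\delta+|t|g^3/\delta^2\big)\|f\|_2.
\]
\end{lem}

\begin{proof}
On functions with this Fourier support, define
\[
\mathcal J=1+\sum_\pm e^{\pm ik\cdot x}\frac g{\delta_{\pm1}(D)}+\sum_\pm e^{\pm2ik\cdot x}\frac{g^2}{\delta_{\pm1}(D)\delta_{\pm2}(D)}.
\]
Then $\mathcal J-1=O(g/\delta)$. Collecting the coefficients of $e^{ijk\cdot x}$ for $|j|\le3$ gives $H\mathcal J-\mathcal J\mathsf E(D)=O(g^3/\delta^2)$. Apply Duhamel's formula.
\end{proof}

\subsection{Cases (i)--(iii)}
In each case we fix a large number $b$ and let $K\to\infty$. We obtain \eqref{conc} with $\theta=1$ and $V\sim b^{-1}$, while $\|\eta\|_{C^{-a}}\to0$.

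\begin{proof}[\bf Proof of (i)]
Let $\kappa=b^4$, $g^2=4K\kappa^3$ and $\eta=2g\cos2Kx$. Then $\|\eta\|_{C^{-a}}\lsm_bK^{1/2-a}$. Take
\[
f=e^{i(K-\kappa)x}b^{1/2}f_*(bx),\qquad\hat f_*\in C_c^\infty([-1,1]),\quad\|f_*\|_2=1.
\]
Apply Lemma \ref{cosine} with $k=-2K$, and write $\xi=K-\kappa+\vartheta$ with $|\vartheta|\le b$. Then $\delta_1=4K(\kappa-\vartheta)$, and the other $\delta_j$ are comparable to $K^2$. So the error in the lemma is $O_b(K^{-1/2})$. Moreover,
\[
g^2/\delta_1=\kappa^2+\kappa\vartheta+\vartheta^2+O(b^{-1}),\qquad g^2/\delta_{-1}=O_b(K^{-1}).
\]
Thus $\mathsf E$ is affine in $\vartheta$ up to $O(b^{-1})$. For $t\in[0,1]$, the function $S(t)f$ is therefore within $O(b^{-1})$ of a unimodular multiple of a translate of $f$.
\end{proof}

\begin{proof}[\bf Proof of (ii)]
Let $\ell=K^{\frac{d-1}{d+1}}/b$, $w=K^{-\frac1{d+1}}$ and $\Lambda=bK^{\frac2{d+1}}$. Then $\ell w^{d-1}=b^{-1}$ and $K/\ell+w^{-2}\lsm\Lambda$. Put
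\[
\zeta=b^{1/2}\operatorname{sech}(x_1/\ell)\prod_{j\ge2}\operatorname{sech}(x_j/w),\qquad F=-\frac{2iK\pd_1\zeta+\Delta\zeta}\zeta,
\]
and
\[
\eta=Fe^{2iKx_1}+\bar Fe^{-2iKx_1},\qquad U=2e^{-iK^2t}\zeta\cos Kx_1.
\]
We have $|F|+|\pd_1F|\lsm\Lambda$, so $\|\eta\|_{C^{-a}}\lsm\Lambda K^{-a}\to0$.

In $(i\pd_t+\Delta+\eta)U$, the terms with phases $\pm Kx_1-K^2t$ cancel. The other terms have phases $\pm3Kx_1-K^2t$, for which $\mathcal E_\Phi=8K^2$. Lemma \ref{nonres} gives
\[
\|S(t)U(0)-U(t)\|_2\lsm\Lambda^2/K^2\to0.
\]
Finally, $U$ has norm $\sim1$ and is concentrated on a box of volume $b^{-1}$.
\end{proof}

\begin{proof}[\bf Proof of (iii)]
We first build a time-dependent potential $W(t,y)$ on the line. Let $\psi=b^{1/2}\psi_*(by)$, where $\psi_*\in C_c^\infty([-1,1])$ is real and has norm $1$. Let $\chi=K^{-1/3}\operatorname{sech}(K^{-2/3}y)$. Define
\[
\vartheta'=-\frac{\psi\psi''}{4K\chi^2},\qquad\zeta=\chi e^{i\vartheta},\qquad G=-\frac{\psi''}{2\bar\zeta},\qquad F=-\frac{2iK\chi'e^{i\vartheta}+\zeta''}{\bar\zeta}.
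\]
These choices give
\begin{equation}\label{res}
\psi''+G\bar\zeta+\bar G\zeta=0,\qquad2iK\zeta'+\zeta''+G\psi+F\bar\zeta=0.
\end{equation}
The function $\vartheta'$ and its derivatives are $O_b(K^{-1/3})$. Hence $F$, $G$ and their derivatives are $O_b(K^{1/3})$. Put
\begin{align*}
W&=2\cos(K^2t)(Ge^{iKy}+\bar Ge^{-iKy})+Fe^{2iKy}+\bar Fe^{-2iKy},\\
U&=\psi+e^{-iK^2t}(\zeta e^{iKy}+\bar\zeta e^{-iKy}).
\end{align*}
Expand $(i\pd_t+\pd_y^2+W)U$ in the phases $jKy-lK^2t$. The terms with $(j,l)=(0,0)$ and $(\pm1,1)$ vanish by \eqref{res}. The others have
\[
(j,l)\in\{(0,2),\ (\pm1,-1),\ (\pm2,0),\ (\pm2,2),\ (\pm3,1)\},
\]
so $|\mathcal E_\Phi|\ge2K^2$. By Lemma \ref{nonres}, the exact solution $u$ stays within $O_b(K^{-2/3})$ of $U$ for $t\in[0,1]$. Thus $u(t)$ has norm $\gtrsim1$ on $|y|\le b^{-1}$, and its total norm is $O(1)$.

Now let $\eta(x)=W(x_1/2N,x_2)$. By Lemma \ref{norm}, $\|\eta\|_{C^{-a}}\lsm_bK^{1/3-a}$, uniformly in $N$. In the frame that moves with velocity $2Ne_1$, the potential is $W(t+x_1/2N,x_2)$. It converges boundedly to $W(t,x_2)$ as $N\to\infty$.

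The limiting equation is solved by $u(t,x_2)$ times a free Gaussian wave of unit width in the other variables. By Duhamel's formula, the solution in the moving frame converges to this product in $L^\infty_tL^2_x$. Choose $N$ large.
\end{proof}

\subsection{Case (iv): widening a packet}
By (iii) we may assume that $a\le\frac13$. Fix $a'\in(0,a)$ with $a'>2-dq(\frac12-\frac1r)$. The large parameter is now $B$. Implicit constants depend only on $d$, $a$ and $a'$.

\begin{lem}\label{expander}
There is a real function $\phi_*$ of $L^2(\R)$ norm $1$ with the following property. For large $B$ there are
\begin{itemize}
\item numbers $T_1\sim B^{-a'}$ and $w\ge B^{31/a}$,
\item a real function $\Psi$ of norm $1$ with $\|\Psi'\|_2\lsm w^{-1}$,
\item a real potential $W(t,y)$ on $[0,T_1]\times\R$,
\end{itemize}
such that:
\begin{enumerate}
\item The solution of $i\pd_tu+\pd_y^2u+Wu=0$ with $u(0)=\phi:=B^{1/2}\phi_*(B\,\cdot)$ satisfies $\|u(T_1)-\Psi\|_2\lsm B^{-1}$.
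\item $W=0$ for $t<B^{-a'}$, and $|W|\le B$. Apart from $O(1)$ jump times, $W$ is smooth and $|\pd_tW|\le B^3w^2$.
\item $W$ is a sum of $O(1)$ terms that satisfy the hypotheses of Lemma \ref{norm} in the variable $y$, with $\Lambda K^{-a}\to0$ as $B\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Put
\[
\varepsilon=\tfrac14(a-a'),\qquad\nu=B^\varepsilon,\qquad T=B^{-a'},\qquad\sigma=T\nu^{-3}=B^{\varepsilon-a}.
\]
Fix $L\ge3$ with $\nu^{-(L-1)/2}\le B^{-1}$. A \emph{profile} is a positive function $\alpha$ of $L^2$ norm $1$ with $\alpha\sim\langle z\rangle^{-L}$ and $|\alpha^{(k)}|\lsm_k\langle z\rangle^{-L-k}$.

\emph{Step 1: Beams.} A \emph{beam} is a pair of affine functions $c(t)$ and $w(t)>0$. We attach to it
\[
z=\frac{y-c}w,\qquad\Phi=\frac{\dot w}{4w}(y-c)^2+\frac{\dot c}2(y-c)+\frac{\dot c^2}4t.
\]
A direct computation gives
\[
\mathcal E_\Phi=0,\qquad2\pd_y\Phi=\dot c+\dot wz,\qquad\mathcal L_\Phi\big(w^{-1/2}\beta(t,z)\big)=w^{-1/2}(\pd_t\beta)(t,z).
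\]
By \eqref{wkb}, the wave $w^{-1/2}\alpha(z)e^{i\Phi}$ solves the free equation with an error $O(w^{-2})$ in $L^2$.

Let $J=\lceil16/(a\varepsilon)\rceil$ and $K_j=\nu^{2j+1}B$. We use the following beams.
\begin{itemize}
\item Beam $0$ is $c=0$, $w=Bt$.
\item For $1\le j\le J$, beam $j$ has $\dot c=K_j$ and $\dot w=K_j/\nu$.
\item Beam $J+1$ has $\dot c=\dot w=0$, so its phase is $0$.
\end{itemize}
Beam $j$ starts at time $jT$, with the same $c$ and $w$ as beam $j-1$ at that time. Its initial width is comparable to $\nu^{2j-2}BT$. The constant width of beam $J+1$ is the number $w$ in the statement. It satisfies $w\ge B^{31/a}$ and $K_J\ll Bw$. Put $T_1=(J+2)T$.

Let $\alpha_0$ be the profile proportional to $\langle z\rangle^{-L}$, and let $\hat\phi(\xi)$ be a positive multiple of $\alpha_0(2\xi/B)$. Then $\phi$ is real. By the explicit formula for the free propagator, $e^{iT\pd_y^2}\phi$ is the wave on beam $0$ with profile $\alpha_0$, up to an error
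\[
O(T^{-1}\|y^2\phi\|_2)=O(B^{-1})
\]
and a constant phase factor. We absorb that factor into the phase of beam $0$.

After time $T$ all widths are at least $BT$. So the errors $O(w^{-2})$ contribute $O(B^{-2}T^{-1})=O(B^{-1})$ in total. It remains to transfer the wave from each beam to the next.

\emph{Step 2: One transfer.} Label the beams $j-1$ and $j$ by $-$ and $+$, and put $K=K_{\min\{j,J\}}$. Let $\alpha$ be the incoming profile. The transfer takes place for
\[
s=(t-jT)/\sigma\in[0,\pi/2].
\]
During this time,
\[
|\dot c_+-\dot c_-|\sim K,\qquad|\dot c_\pm|\le K,\qquad0\le\dot w_\pm\le K/\nu,\qquad K\sigma\lsm w_-\sim w_+.
\]
We have $z_-=Z(s,z_+)$, where $Z(s,z)=(c_+-c_-+w_+z)/w_-$. The coefficients of this affine function of $z$ have bounded derivatives of all orders in $s$, and $\langle Z\rangle\sim\langle z\rangle$. Define $\beta>0$ by
\[
\beta(s,z)^2=\frac1{\sin^2s}\int_0^s\frac{w_+}{w_-}(s')\,\alpha\big(Z(s',z)\big)^2\sin2s'\,ds'.
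\]
After the substitution $s'=s\varsigma$, this is an average over $\varsigma\in[0,1]$ with a nonnegative weight of integral $1$ that is smooth in $s$. Hence $\beta(s,\cdot)$ is a profile, uniformly in $s$. Its derivatives in $s$ obey the same upper bounds. Put
\begin{gather*}
A_-=w_-^{-1/2}\alpha(z_-)\cos s,\qquad A_+=w_+^{-1/2}\beta(s,z_+)\sin s,\\
h=\frac1\sigma\Big(\frac{w_+}{w_-}\Big)^{1/2}\frac{\alpha(z_-)}{\beta(s,z_+)}.
\end{gather*}
The definition of $\beta$ gives the exact identities
\begin{equation}\label{two}
\mathcal L_{\Phi_-}A_-=-hA_+,\qquad\mathcal L_{\Phi_+}A_+=hA_-.
\end{equation}
Let $\chi=\varphi(z_-/\nu^{1/2})$, and set
\[
W=-2h\chi\sin(\Phi_--\Phi_+),\qquad U=A_-e^{i\Phi_-}+A_+e^{i\Phi_+}.
\]
Between the transfers we set $W=0$.

On $\operatorname{supp}\chi$ we have
\[
|\pd_y(\Phi_--\Phi_+)|\sim K,\qquad|\pd_y\Phi_\pm|+|\pd_y^2\Phi_\pm|\lsm K,\qquad|\pd_t\Phi_\pm|\lsm K^2.
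\]
There, $\sigma h\chi$ and $K^{-1}\pd_y(\Phi_--\Phi_+)$ have bounded derivatives in $(s,z_-)$. This proves (2). It also proves (3), with $\Lambda\sim\sigma^{-1}$, because $\sigma^{-1}K^{-a}\le B^{-\varepsilon}$.

\emph{Step 3: The error.} By \eqref{wkb} and \eqref{two}, the function $(i\pd_t+\pd_y^2+W)U$ consists of three kinds of terms.
\begin{itemize}
\item The terms $\pd_y^2A_\pm$ were counted in Step 1.
\item The terms $(1-\chi)hA_\pm$ have $L^1_tL^2_y$ norm $O(\nu^{-(L-1)/2})=O(B^{-1})$.
\item The terms with amplitudes $h\chi A_\pm$ have phases $\Phi=2\Phi_\pm-\Phi_\mp$.
\end{itemize}
For the last phases,
\[
\mathcal E_\Phi=2|\pd_y(\Phi_--\Phi_+)|^2\sim K^2.
\]
So the correctors in Lemma \ref{nonres} have $L^2$ norm $O(\sigma^{-1}K^{-2})$. Each of the operators $\mathcal L_\Phi$, $\pd_y^2$ and $W$ costs a factor $O(\sigma^{-1})$, because $K/w_\pm\lsm\sigma^{-1}$. The transfer lasts a time $O(\sigma)$. The error is therefore $O(\sigma^{-1}K^{-2})=O(B^{-1})$.

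At $s=\pi/2$, the function $U$ is the wave on beam $j$ with profile $\beta(\pi/2,\cdot)$. Since $J$ does not depend on $B$, the constants remain bounded through all the transfers. Let $\Psi$ be the final wave. It is real, because beam $J+1$ has phase $0$.
\end{proof}

\subsection{Case (iv): repeated refocusing}

\begin{proof}[\bf Proof of (iv)]
\emph{Step 1: The potential.} Take $T_1$, $w$, $W$, $\phi$ and $\Psi$ from Lemma \ref{expander}. Define
\[
g=B^{30},\qquad\delta=B^{39},\qquad K=B^{29}w,\qquad k=(-\tfrac12B^{35},K,0,\dots,0).
\]
Define $N$ by $2Nk_1+|k|^2=\delta$. Then $N\sim B^{23}w^2$. Define $T_c$ and $T_g$ by
\[
T_c=2T_1+T_g,\qquad T_g=B^{-13}T_c,
\]
and let $\mathcal G=[T_1,T_1+T_g]+T_c\mathbb Z$. Extend $W$ by zero to $[T_1,T_1+T_g]$. Extend it to $[0,T_c]$ by $W(t)=W(T_c-t)$, and then periodically. The static potential is
\[
\eta(x)=\sum_{j=2}^dW\Big(\frac{x_1}{2N},x_j\Big)+2g\,\mathbf 1_{\mathcal G}\Big(\frac{x_1}{2N}\Big)\cos(k\cdot x).
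\]
The periodic copies of each term have disjoint supports in $x_1$. So Lemma \ref{norm}, Lemma \ref{expander}(3) and the bound $gK^{-a}\le B^{-1}$ show that $\|\eta\|_{C^{-a}}\to0$.

In the frame that moves with velocity $2Ne_1$, the potential is $\mathcal V(t+x_1/2N;t,x)$, where
\[
\mathcal V(s;t,x)=\sum_{j=2}^dW(s,x_j)+2g\mathbf 1_{\mathcal G}(s)\cos(k\cdot x+2Nk_1t).
\]
We first study the \emph{model} equation, whose potential is $\mathcal V(t;t,x)$.

\emph{Step 2: One period of the model.} Let $\phi_0=B^{1/2}f_*(Bx_1)$, with $f_*$ as in case (i). Start from $\phi_0(x_1)\prod_{j\ge2}\phi(x_j)$. A period has three stages. All errors below are $O(B^{-1})$ in $L^2$.

In the first stage the variables separate. At time $T_1$ the state is
\[
(e^{iT_1\pd_1^2}\phi_0)(x_1)\prod_{j\ge2}\Psi(x_j).
\]

In the second stage the potential is the Galilean transform of $2g\cos(k\cdot x)$. We have $|\xi_1|\le B$. Since $\|\Psi'\|_2\lsm w^{-1}$, we may also restrict to $|\xi_j|\le B/w$ for $j\ge2$. Apply Lemma \ref{cosine} at the frequency $Ne_1+\xi$. There
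\[
\delta_1=\delta+2k\cdot\xi=\delta\big(1-B^{-4}\xi_1+O(B^{-9})\big),
\]
and the other $\delta_j$ are comparable to $K^2$. Put $\Theta=T_gg^2/\delta=B^8T_c$. The error in the lemma is $O(B^{-9}+\Theta B^{-9})=O(B^{-1})$. Moreover,
\[
T_gg^2/\delta_1=\Theta+B^4T_c\xi_1+T_c\xi_1^2+O(B^{-1}).
\]
The terms $T_gg^2/\delta_{-1}$ and $T_g\xi_j^2$ with $j\ge2$ are $O(B^{-1})$. In the moving frame, this stage therefore acts as the multiplier
\[
\exp\big(i\Theta+iB^4T_c\xi_1+2iT_1\xi_1^2\big).
\]

In the third stage we use time reversal. If $u(t,y)$ solves the one-dimensional equation with potential $W$, then so does $\bar u(T_c-t,y)$. Since $\phi$ and $\Psi$ are real, this stage takes $\Psi$ back to $\phi$ in each transverse variable.

The first and third stages contribute $e^{-2iT_1\xi_1^2}$ in the variable $x_1$. This cancels the quadratic phase of the second stage. So one period returns the initial state, multiplied by $e^{i\Theta}$ and translated in $x_1$ by $B^4T_c$. The same computation applies to every later period and to every translate in $x_1$.

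\emph{Step 3: Comparison with the model.} Consider one stage contained in $[0,1]$. Let $v$ be the model solution on it that starts from the explicit product state found in Step 2. The total translation is $O(B^4)$, so $\|x_1v\|_2\lsm B^4$ in the first and third stages. In the second stage,
\[
\|\pd_1v\|_2\lsm B+g|k_1|T_g\lsm B^{52},
\]
and hence $\|x_1v\|_2\lsm B^{52}$.

Let $\varrho(t)$ be the distance from $t$ to the jump times of $W$ and $\mathbf 1_{\mathcal G}$. There are $O(1)$ of these in each period. By Lemma \ref{expander}(2),
\[
|\mathcal V(t+x_1/2N;t,x)-\mathcal V(t;t,x)|\lsm\mathbf 1_{\{t\notin\mathcal G\}}\frac{B^3w^2|x_1|}N+g\mathbf 1_{\{|x_1|\ge2N\varrho(t)\}}.
\]
By the Duhamel formula and Chebyshev's inequality, the true solution with the same starting value differs from $v$ on this stage by
\[
O\Big(\frac{B^7w^2}N+\frac{gB^{52}\log N}N\Big)=O(B^{-1}).
\]
Here we used $N\sim B^{23}w^2$ and $w\ge B^{93}$.

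\emph{Step 4: Conclusion.} The true flow is unitary, so the errors add. The interval $[0,1]$ contains about $B^{a'}$ periods, and the total error is $O(B^{a'-1})=o(1)$.

During the first $B^{-2}$ units of time of each period, the model is the free equation. Throughout that time the solution has norm at least $\frac12$ on a cube of side $O(B^{-1})$. Thus \eqref{conc} holds with $\theta\sim B^{a'-2}$ and $V\sim B^{-d}$. We obtain
\[
\|u\|_{L^q_tL^r_x}^q\gtrsim B^{a'-2+dq(\frac12-\frac1r)}\longrightarrow\infty.\qedhere
\]
\end{proof}

\section{The proof of Theorem \ref{T3} and of the negative results}

Let $q=p+2$ and $I=[0,T]$. Suppose that $S$ maps $L^2$ to $L^q(I\times\R^d)$ with norm $M$. Since $q>2$, duality and the Christ--Kiselev lemma \cite{CK} give
\begin{equation}\label{ck}
\begin{split}
\Big\|\int_0^tS(t-s)F(s)\,ds\Big\|_{L^q_{t,x}}&\le C_qM^2\|F\|_{L^{q'}_{t,x}},\\
\Big\|\int_0^tS(t-s)F(s)\,ds\Big\|_{C_tL^2_x}&\le M\|F\|_{L^{q'}_{t,x}}.
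\end{split}
\end{equation}
Also $\||u|^pu\|_{L^{q'}}=\|u\|_{L^q}^{p+1}$. Hence, if $M^2\|Su_0\|_{L^q}^p$ is small, the contraction principle gives a mild solution on $I$ with
\begin{equation}\label{fix}
\|u-Su_0\|_{L^q_{t,x}}\lsm M^2\|Su_0\|_{L^q_{t,x}}^{p+1}.
\end{equation}
The same estimates, applied on short intervals, give uniqueness in $L^q_{t,x}$ and Lipschitz dependence.

\subsection{Well-posedness}

\begin{proof}[\bf Proof of Theorem \ref{T3}(1)]
By Theorem \ref{T1}(1), $M$ is finite for $T\le1$. Since $\|Su_0\|_{L^q(I\times\R^d)}\to0$ as $T\to0$, the local theory follows. The bound for small data follows from \eqref{ck} and \eqref{fix} with $T=1$.

A solution of $i\pd_tu=Hu+F$ satisfies
\[
\|u(t)\|_2^2=\|u_0\|_2^2+2\operatorname{Im}\int_0^t\!\!\int F\bar u.
\]
This is clear for $F\in L^1_tL^2_x$, and it extends to $F\in L^{q'}_{t,x}$ by density and \eqref{ck}. So mass is conserved.

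If $p<\frac4d$, then \eqref{main} also holds with a slightly larger exponent. Interpolation with $L^2_{t,x}$ gives $M\lsm T^\theta$ for some $\theta>0$. The time of existence then depends only on the mass, and the solution is global.
\end{proof}

\subsection{Ill-posedness}

\begin{proof}[\bf Proof of Theorems \ref{T1}(2), \ref{T2}(2) and \ref{T3}(2)]
\emph{Step 1: The pieces.} Choose $a_n\downarrow a_*(d,p)$ with $a_1<1$. Apply Proposition \ref{examples} with $q=r=p+2$. It gives bounded real potentials $\eta_n$ with $\|\eta_n\|_{C^{-a_n}}\le2^{-n}$ such that $S_n=S_{\eta_n}$ has norm greater than $n^2$ from $L^2$ to $L^q([0,1]\times\R^d)$.

We may assume that $\eta_n\in C_c^\infty$. Indeed, mollifying and cutting off at a large scale increases the $C^{-a_n}$ norm by at most a constant factor. The groups converge strongly under this approximation, so Fatou's lemma preserves the lower bound.

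Let $M_n$ be the norm of $S_n$ from $L^2$ to $L^q([0,\frac1n]\times\R^d)$. It is finite because $\eta_n$ is bounded, and $M_n\ge n$ by the group property. Choose $f_n\in C_c^\infty$ with $\|f_n\|_2=1$ and $\|S_nf_n\|_{L^q}\ge M_n/2$.

Let $\kappa>0$ be small, depending only on $p$ and $\lambda$. Define $\epsilon_n$ by $\epsilon_n^pM_n^q=\kappa$, so that $\epsilon_n\to0$. Let $v_n$ be the mild solution of \eqref{NLS} with potential $\eta_n$ and data $\epsilon_nf_n$. By \eqref{fix},
\[
\|v_n-\epsilon_nS_nf_n\|_{L^q}\lsm\kappa\epsilon_nM_n.
\]
Put $h_n=S_n(\frac1n)f_n$. Duhamel's formula gives
\begin{equation}\label{pair}
\begin{split}
\big|\langle v_n(\tfrac1n)-\epsilon_nh_n,h_n\rangle\big|&=|\lambda|\,\Big|\int_0^{1/n}\!\!\!\int|v_n|^pv_n\overline{S_nf_n}\Big|\\
&\ge|\lambda|\,\epsilon_n^{p+1}M_n^q(2^{-q}-C\kappa)\ge2c\,\epsilon_n,
\end{split}
\end{equation}
where $c>0$ does not depend on $n$.

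\emph{Step 2: Stability.} We claim that for large $n$ there is a radius $R_n$ with the following property. Let $\eta$ be real, with $\|\eta\|_{C^{-a_1}}\le1$ and $\eta=\eta_n$ on the ball $B(0,R_n)$. Then
\[
\|S_\eta f_n\|_{L^q([0,1/n]\times\R^d)}\ge M_n/4,
\]
and every finite-energy solution $u$ with potential $\eta$ and data $\epsilon_nf_n$ satisfies
\[
\big|\langle u(\tfrac1n)-\epsilon_nS_\eta(\tfrac1n)f_n,h_n\rangle\big|\ge c\,\epsilon_n.
\]

Suppose not. Then there are counterexamples $\eta^R$ and $u^R$ with radii $R\to\infty$. We use the energy inequality, \eqref{mult}, the Gagliardo--Nirenberg inequality and the smallness of $\epsilon_n$. They show that $u^R$ and $S_{\eta^R}f_n$ are bounded in $L^\infty_tH^1_x\cap W^{1,\infty}_tH^{-1}_x$.

Along a subsequence, both converge weakly in $H^1$ at every time and strongly in $C_tL^2_{\rm loc}$. The limits solve \eqref{NLS} and \eqref{LS} with potential $\eta_n$. They belong to $L^\infty_tH^1_x\subset L^q_{t,x}$, so by uniqueness they equal $v_n$ and $S_nf_n$. This contradicts \eqref{pair} or the weak lower semicontinuity of the $L^q$ norm.

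\emph{Step 3: One potential.} Enlarge $R_n$ so that $\operatorname{supp}\eta_n\subset B(0,R_n)$. Choose points $x_n\to\infty$ for which the balls $B(x_n,R_n)$ are disjoint and locally finite. Put
\[
\eta=\sum_n\eta_n(\cdot-x_n).
\]
This function is smooth and $\|\eta\|_{C^{-a_1}}\le1$. It belongs to $C^{-a}$ for every $a>a_*$, because $a_n<a$ for large $n$. Apply Step 2 to $u_{0,n}=\epsilon_nf_n(\cdot-x_n)$. This proves Theorems \ref{T1}(2) and \ref{T3}(2).

For Theorem \ref{T2}(2), use the linear part of the same construction. Let $a_n\downarrow\frac12$ if $d=1$, and $a_n\downarrow0$ if $d\ge2$. For the $n$-th piece use an admissible norm $L^q_tL^r_x$ with $r=2+\frac1k$, where each large integer $k$ occurs infinitely often. Proposition \ref{examples}(i) or (iv) applies, since $dq(\frac12-\frac1r)=2$ for admissible pairs.

The resulting potential violates \eqref{str} for $r=2+\frac1k$ and all large $k$. If \eqref{str} held for some admissible pair with $r>2$, then interpolation with $(\infty,2)$ would give a contradiction.
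\end{proof}

\end{document}
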